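# The resistive interchange instability of a sheared plasma column

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equations of resistive magnetohydrodynamics, compressible or not, linearized at a static plasma column. In 1966, Coppi, Greene and Johnson predicted by formal matched asymptotics that an outward decrease of the pressure makes such a column unstable at every small resistivity $\eta$, with a growth rate of order $\eta^{1/3}$, however strong the magnetic shear. We prove this prediction. First, we reduce the boundary layer problem to a single family of operators, self-adjoint for real growth rates. Then, we establish resolvent estimates that are uniform with respect to the resistivity and the wave number. They yield a stronger conclusion: some unstable eigenvalues converge to a positive number as $\eta\to0$. We finish with a column that is stable for $\eta=0$, so that its maximal growth rate is discontinuous at zero resistivity.

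## 1 Introduction

In magnetic fusion, a hot plasma is kept away from the wall by a magnetic field. The basic model is the *screw pinch*, a cylindrical column whose field lines are helices. If the pressure decreases outwards, the curvature of these lines pushes neighbouring flux tubes to exchange their positions. This is resisted by the *magnetic shear*, that is, by the variation of the pitch of the helices with the radius. The competition is measured by a function $D$ of the radius, which is positive where the pressure decreases. For a perfectly conducting plasma, stability is decided by the energy principle [1]. Suydam [15] showed that $D>1/4$ implies instability, and Newcomb [13] gave a complete criterion. In particular, a sufficiently sheared field can confine an ideal plasma stably.

A small resistivity $\eta$ changes the picture, because the plasma can slip through the field in a thin layer. Furth, Killeen and Rosenbluth [10] discovered the resulting instabilities in a plane model. Coppi, Greene and Johnson [6] treated the screw pinch and concluded that the threshold drops from $1/4$ to $0$: as soon as $D>0$, there should be a mode growing at a rate of order $\eta^{1/3}$. This *resistive interchange* was then studied in toroidal geometry [11] and for reversed field pinches [9], and it belongs to the standard theory of confinement. These works rely on formal expansions and on numerical computations. On the mathematical side, the linear instability of the z-pinch, which has no shear, was proved in [3, 4], and the passage to nonlinear instability for plasma columns is studied in [2]. Those results concern the case $\eta=0$. Instabilities of the resistive equations driven by a shear flow are obtained in [8]. To our knowledge, the prediction of [6] has not been proved. Two obstacles are that the resistive operator is strongly non-normal [5], and that the problem away from the layer has an inverse square singularity.

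We give a proof for arbitrary smooth profiles, for compressible and incompressible plasmas of uniform density. Consider perturbations proportional to $e^{iN(m\theta+kz)}$.

- If Suydam's criterion holds and $D>0$ at a resonant radius, there is an eigenvalue $\lambda=(N^2\eta)^{1/3}(Q_*+o(1))$, with $Q_*>0$, as $N^2\eta\to0$ (Theorem 5.2). At most finitely many $N$ are excluded, and none if the column is strictly stable for $\eta=0$. For fixed $N$, this is the law of [6].
- If $D>0$ at a single radius, with no further stability or non-degeneracy condition, there are eigenvalues that converge to a positive number as $\eta\to0$ (Theorem 5.3). This is the main result. Physicists expect it from extrapolating the first law to $N\sim\eta^{-1/2}$.
- If $D>1/4$ at a resonant radius, the first law no longer selects particular constants: every positive number is a limit of $\lambda/(N^2\eta)^{1/3}$ (Theorem 5.4).

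The text is organized as follows. In Section 2, we state the spectral problem and turn it into an equivalent scalar system. In Section 3, we study two limit problems, as is customary for singular perturbations [12]. The outer one is Newcomb's equation and the inner one is, in different notation, the layer system of [6]. The elimination of unknowns in this system and its Fourier transformation are classical devices, see [6, 7, 14]. We use them to prove, by a Morse index argument, that the layer always carries a growing mode. Section 4 contains the uniform resolvent estimate. In Section 5, the maximum principle for holomorphic functions converts the modes of the layer into true eigenvalues. Section 6 presents an ideally stable column to which the results apply.

## 2 Description of the problem

### 2.1 The equilibrium

We use cylindrical coordinates $(r,\theta,z)$ in $\Omega:=\{r<1\}\times(\mathbb R/L\mathbb Z)$. An equilibrium consists of a field $B=B_\theta(r)e_\theta+B_z(r)e_z$, smooth and nowhere zero on $\overline\Omega$, and of a pressure $p(r)$ such that $\nabla p=J\times B$, where $J:=\operatorname{curl}B$. Wherever they make sense, the pitch and the Suydam parameter are
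$$q:=\frac{rB_z}{B_\theta},\qquad D:=-\frac{2rp'}{(B_\theta q')^2}.$$

**Definition 2.1.** *A pair $(m,k)\in\mathbb Z\times(2\pi/L)\mathbb Z$ with $mk\ne0$ is a regular helicity if $F:=mB_\theta/r+kB_z$ does not vanish at $r=0,1$ and has only simple zeros. The finite set $Z$ of these zeros is the set of resonant radii.*

On $Z$, we have $B_\theta\neq0$ and $F'=kB_\theta q'/r$, so that $D=-2k^2p'/(rF'^2)$.

**Lemma 2.1.** *If $B_\theta(r_*)\ne0$ and $q'(r_*)\neq0$ for some $r_*\in(0,1)$, there are regular helicities with a resonant radius arbitrarily close to $r_*$.*

**Proof:** The map $r\mapsto[B_\theta/r:B_z]$ is smooth from $[0,1]$ to the projective line, and it is a local diffeomorphism at $r_*$. By Sard's theorem, its critical values and its values at $0$ and $1$ form a compact null set. It remains to observe that the directions orthogonal to the pairs $(m,k)$ with $mk\ne0$ are dense. □

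### 2.2 The spectral problem

Let $\vartheta(r)\ge0$ be smooth on $\overline\Omega$. The choice $\vartheta=1/(\gamma p)$ corresponds to an adiabatic gas, and $\vartheta=0$ to an incompressible fluid. As usual, the equilibrium is maintained by a fixed electromotive force, Ohmic heating is neglected, and the wall is a perfect conductor. We say that $\lambda$ is an *eigenvalue* if there are $u,b,p_1$, smooth on $\overline\Omega$, with $(u,b)\ne0$, such that
$$\left|\begin{array}{ll}\lambda u+\nabla p_1=\operatorname{curl}b\times B+J\times b&\text{in }\Omega\\ \lambda b=\operatorname{curl}(u\times B)-\eta\operatorname{curl}\operatorname{curl}b,\quad \operatorname{div}b=0&\text{in }\Omega\\ \vartheta(\lambda p_1+u\cdot\nabla p)+\operatorname{div}u=0&\text{in }\Omega\\ u\cdot e_r=b\cdot e_r=0,\quad \operatorname{curl}b\times e_r=0&\text{on }\partial\Omega.\end{array}\right.\tag{1}$$

Fix a regular helicity. For an integer $N\geq1$, we speak of *mode $N$* when the unknowns are proportional to $e^{iN(m\theta+kz)}$. We set
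$$\sigma:=(N^2\eta)^{1/3},\qquad\delta:=\sigma/N,\qquad\lambda=\sigma Q,\qquad\omega:=\lambda/N=\delta Q,\qquad\varepsilon:=\eta/\lambda=\delta^2/Q.$$
The number $\delta\le\eta^{1/3}$ is the thickness of the layer. The new spectral parameter $Q$ will stay in a compact subset of the sector
$$\mathcal S:=\{Q\ne0\,:\,|\arg Q|<\pi/6\}.$$
Constants $c,C>0$ may depend on this subset, but not on $N$ or $\eta$.

### 2.3 Reduction to a scalar system

Introduce $K:=(m^2r^{-2}+k^2)^{1/2}\ge1$, $n:=(rK)^{-2}$, $g:=rn$ and $h:=me_z-kre_\theta$, together with
$$G:=h\cdot B,\quad I:=h\cdot J,\quad a:=G'/r,\quad\kappa:=-2k^2nG,$$
$$\tau:=2kmn,\quad\nu:=(nI)'/g,\quad\alpha:=1+\vartheta nG^2.$$
All these objects, except $K$ and $g$, are smooth on $\overline\Omega$. Note that $(nG)'/g=a+\kappa$.

We write vectors in the direct orthonormal frame $e_1=e_r$, $e_2=e_3\times e_1$, $e_3=h/(rK)$. Then
$$B=\Big(0,\frac FK,\frac G{rK}\Big),\qquad J=\Big(0,-\frac aK,\frac I{rK}\Big),\qquad p'=-g(aG+IF).\tag{2}$$
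In particular,
$$-a\kappa=F'^2D\quad\text{on }Z.\tag{3}$$

In mode $N$, we have $\nabla v=(v',iNKv,0)$ and $\operatorname{div}Y=r^{-1}(rY_1)'+iNKY_2$. The divergence free fields are therefore the fields
$$W(\psi,\beta):=n(\nabla\psi\times h+\beta h)=\Big(\frac{iN\psi}r,-\frac{\psi'}{rK},\frac\beta{rK}\Big).$$
From $(\operatorname{curl}Y)_1=iNKY_3$ and $h\cdot\operatorname{curl}Y=\operatorname{div}(Y\times h)-2kY\cdot e_z$, we obtain
$$\operatorname{curl}Y=W\big(h\cdot Y,\ g^{-1}[(Y_2/K)'-iNY_1]-\tau\,h\cdot Y\big).\tag{4}$$
Thus $\operatorname{curl}W(\psi,\beta)=W(\beta,\mathcal L\psi-\tau\beta)$, where
$$\mathcal Lv:=-g^{-1}(gv')'+N^2K^2v=-n^{-1}\operatorname{div}(n\nabla v).$$

Write $b=W(\psi,\beta)$, $j:=\mathcal L\psi-\tau\beta$ and $u=\lambda\xi$, with
$$\xi=-\frac iN\Big(W(\phi,\phi_3)+\frac{\Theta}{K}e_2\Big),\qquad\phi=r\xi_1,\qquad\Theta=\operatorname{div}\xi.$$
Formulas (2) and (4) give
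$$\operatorname{curl}(\xi\times B)=W\big(F\phi,\ F\phi_3-(a+\kappa+\tau F)\phi-G\Theta\big),$$
$$\operatorname{curl}b\times B+J\times b=\Big(nI\psi'-n(G\beta)'-gFj,\ \ iNKn(I\psi-G\beta),\ \ \frac{iN}{rK}(F\beta+a\psi)\Big).$$
Hence the last two components of the momentum equation read
$$p_1=n(I\psi-G\beta)-\omega^2g(\phi'-r\Theta),\qquad\omega^2\phi_3=-F\beta-a\psi.\tag{5}$$
Substituting (5) in the other equations of (1), we arrive at the following system, with $f=0$:
$$\mathcal L\psi=j+\tau\beta,\qquad\psi+\varepsilon j=F\phi,\tag{6a}$$
$$\omega^2\big(\mathcal L\phi+g^{-1}(gr\Theta)'\big)+Fj=\kappa\beta-\nu\psi+f,\tag{6b}$$
$$\omega^2\big(\beta+\varepsilon\mathcal L\beta-\varepsilon\tau j+(a+\kappa+\tau F)\phi+G\Theta\big)+F^2\beta+aF\psi=0,\tag{6c}$$
$$(1+\vartheta\omega^2gr)\Theta=\vartheta\big(nG(\beta+a\phi)+\varepsilon nIj+\omega^2g\phi'\big).\tag{6d}$$
The boundary conditions become $\phi=\psi=\beta'=0$ at $r=1$. They imply $j(1)=0$.

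Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $H:=L^2((0,1),g\,dr)$. Let $V$ be the space defined by the norm
$$\|v\|_1^2:=\|v'\|^2+N^2\|Kv\|^2,$$
and set $V_0:=\{v\in V:v(1)=0\}$. We have $\|v\|\le\|v\|_1/N$. For $f\in H$, a *solution of* (6) is a weak solution $(\phi,\psi,\beta)\in V_0\times V_0\times V$. The functions $j$ and $\Theta$ are then given by the second equation of (6a) and by (6d), and (6c) is tested against all of $V$.

**Proposition 2.1.** *Let $\delta$ be small. Then $\sigma Q$ is an eigenvalue in mode $N$ if and only if (6) has a non-zero solution for $f=0$. Near any other $Q$, System (6) is uniquely solvable for all $f\in H$, and the solution is holomorphic in $Q$.*

**Proof:** We have $v\in V$ if and only if $ve^{iN(m\theta+kz)}\in H^1(\Omega)$, and $g^{-1}(gr\Theta)'=n^{-1}\operatorname{div}(n\Theta\,re_r)$. Therefore (6) is a system on $\Omega$ with smooth coefficients, holomorphic in $Q$. Up to non-zero constant factors, its principal part is diagonal. The entries for $\psi$ and $\beta$ equal $\mathcal L$, and the entry for $\phi$ is an $O(\delta^2)$ perturbation of $\mathcal L$. The system is thus Fredholm of index zero, and its solutions for $f=0$ are smooth on $\overline\Omega$. Since $e_2/K=n(mre_\theta+kr^2e_z)$ is smooth, (5) then defines a smooth solution of (1). The converse is the computation above. □

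## 3 Limit problems

### 3.1 Outer limit problem

Setting $\omega=\varepsilon=0$ and $f=0$ in (6) gives $\phi=\psi/F$, $\beta=-a\psi/F$, and Newcomb's equation:
$$\mathcal L\psi+\Big(\frac{a\kappa}{F^2}+\frac{a\tau+\nu}F\Big)\psi=0\ \text{ in }(0,1)\setminus Z,\qquad\psi\in V_0,\qquad\psi|_Z=0.\tag{7}$$
We call $N$ *exceptional* if (7) has a non-zero solution. Such a solution has zero ideal energy (see (20) below), so no $N$ is exceptional when this energy is positive definite.

**Lemma 3.1.** *Assume that $D<1/4$ on $Z$. There is $c_0\in(0,1)$ such that, for all $\psi\in V$ and $t>0$, with $T:=t^{-1}\sum_{r_0\in Z}|\psi(r_0)|^2$,*
$$\int_{|F|>t}(-a\kappa)_+\Big|\frac\psi F\Big|^2g\,dr\le c_0\|\psi'\|^2+C(\|\psi\|^2+T),\qquad\int_{|F|>t}\Big|\frac\psi F\Big|^2g\,dr\le C(\|\psi\|_1^2+T).\tag{8}$$
*Moreover, only finitely many $N$ are exceptional.*

**Proof:** On a small interval around $r_0\in Z$, Hardy's inequality reads
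$$\int\frac{|\psi-\psi(r_0)|^2}{(r-r_0)^2}\,dr\le4\int|\psi'|^2\,dr.$$
By (3), $-4a\kappa(r-r_0)^2/F^2$ tends to $4D(r_0)<1$ as $r\to r_0$. Besides, $\int_{|F|>t}F^{-2}dr\le C/t$, and $F^{-1}$ is bounded away from $Z$. This gives (8).

If $\psi$ solves (7), we test the equation with $\psi$ and use (8) with $T=0$. We find $(1-c_0)\|\psi\|_1^2\le C\|\psi\|\|\psi\|_1\le CN^{-1}\|\psi\|_1^2$, so $\psi=0$ for large $N$. □

### 3.2 Inner limit problem

Fix $r_0\in Z$ and $\sigma_0\ge0$. In the rest of Section 3, $a,\kappa,\alpha,D$ stand for their values at $r_0$, and norms are those of $L^2(\mathbb R)$. We set
$$s:=F'(r_0),\qquad d:=-a\kappa=s^2D,\qquad\ell:=\sigma_0K(r_0),$$
$$\Lambda:=-\partial_X^2+\ell^2,\qquad\mathcal M:=\alpha Q^3+Q^2\Lambda+Qs^2X^2.$$
In the variable $X=(r-r_0)/\delta$, System (6) will converge to
$$\left|\begin{array}{l}\mathcal J=\Lambda\Psi,\qquad\Psi+Q^{-1}\mathcal J=sX\Phi,\\ Q^2\Lambda\Phi+sX\mathcal J=\kappa\Upsilon+\mathsf f,\\ \mathcal M\Upsilon=-aQsX\Psi-Q^3(\alpha a+\kappa)\Phi.\end{array}\right.\tag{9}$$
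A distributional solution on $\mathbb R$ has *finite energy* if $\Phi,\Phi',\Psi',\ell\Psi,\mathcal J,\Upsilon\in L^2(\mathbb R)$.

For $Q\in\mathcal S$, the form of $\mathcal M$ is coercive on $\{v\,:\,v,v',Xv\in L^2\}$, a space which embeds compactly in $L^2$. By the analytic Fredholm theorem, the compact operator
$$\mathcal G:=(\mathcal M+d)^{-1}$$
exists and is holomorphic outside a discrete subset $\Sigma$ of $\mathcal S$. This set is empty if $d\geq0$. The usual cut-off argument shows that any $v\in L^2$ with $(\mathcal M+d)v\in L^2$ belongs to the form domain.

Let $\zeta$ be the Fourier variable and $y:=\zeta^2+\ell^2$. Define the space $\mathcal V$ by the norm
$$\|\Phi\|_{\mathcal V}^2:=\int_{\mathbb R}\Big((1+y)|\hat\Phi|^2+\frac y{1+y}|\hat\Phi'|^2\Big)d\zeta,$$
the derivative being taken on $\{y>0\}$. The functions with $\hat\Phi\in\mathscr C_0^\infty(\{y>0\})$ are dense in $\mathcal V$. Indeed, for $\ell=0$, the cost of cutting off at $|\zeta|=t$ is controlled by the tail of the above integral on $|\zeta|<2t$. For $Q\in\mathcal S\setminus\Sigma$, we define $\mathcal H(Q):\mathcal V\to\mathcal V^*$ by
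$$\langle\mathcal H(Q)\Phi,\Phi\rangle=\int_{\mathbb R}\Big((Q^2y-d)|\hat\Phi|^2+s^2\frac{Qy}{Q+y}|\hat\Phi'|^2\Big)d\zeta+(d^2+Q^3\kappa^2)(\mathcal G\Phi,\Phi).\tag{10}$$
This operator is holomorphic in $Q$, and self-adjoint for real $Q$.

**Lemma 3.2.** *Let $Q\in\mathcal S\setminus\Sigma$ and $\mathsf f\in L^2$. For every finite energy solution of (9), we have $\Phi\in\mathcal V$ and*
$$\mathcal H(Q)\Phi=(1-d\,\mathcal G)\mathsf f.$$
*If $\Phi=0$, then $\Psi=0$.*

**Proof:** The first line of (9) gives $(Q+y)\hat\Psi=iQs\hat\Phi'$, which proves the last claim. Since $\sqrt y\,\hat\Psi$ and $y\hat\Psi$ are square integrable on $\{y>0\}$, it also gives $\Phi\in\mathcal V$. Moreover, the Fourier transform of $sX\mathcal J$ is $-s^2\big(\frac{Qy}{Q+y}\hat\Phi'\big)'$.

Set $Y:=\Upsilon+a\Phi$. The three lines of (9) yield
$$\mathcal MY=a\big(Q^2\Lambda\Phi+sX\mathcal J\big)-Q^3\kappa\Phi=a(\kappa\Upsilon+\mathsf f)-Q^3\kappa\Phi.$$
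This means that $(\mathcal M+d)Y=(da-Q^3\kappa)\Phi+a\mathsf f$. Consequently,
$$\kappa\Upsilon=d\Phi+\kappa Y=d\Phi-(d^2+Q^3\kappa^2)\mathcal G\Phi-d\,\mathcal G\mathsf f.$$
We insert this in the second line of (9) and conclude by density. □

We call $Q\in\mathcal S\setminus\Sigma$ a *characteristic value* at $r_0$ if $\mathcal H(Q)$ is not injective.

**Proposition 3.1.** *Assume that $\ell>0$, or that $D<1/4$. Then $\mathcal H(Q)$ is the sum of a coercive and a compact operator, and it is positive definite for large real $Q$. The characteristic values form an at most countable set.*

**Proof:** Set $P:=\operatorname{Re}\frac{Qy}{Q+y}$, which is comparable to $y/(1+y)$. If $\ell>0$, then $\mathcal V$ embeds compactly in $L^2$, and the first claim follows. For large real $Q$, we have $Q^2\ell^2>d$ and $\mathcal G\ge0$, which gives the second one.

Let now $\ell=0$, and let $v$ be real and smooth with $v(0)=0$. For $\hat\Phi\in\mathscr C_0^\infty(\mathbb R\setminus\{0\})$, expanding $\int P|\hat\Phi'+v\hat\Phi/P|^2\ge0$ gives
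$$\int P|\hat\Phi'|^2\ge\int(v'-v^2/P)|\hat\Phi|^2.\tag{11}$$
Take $v$ compactly supported and equal to $\zeta/2$ near $0$. Then $v'-v^2/P$ is continuous, compactly supported, and equal to $1/4$ at $0$. Choose $t\in(0,1)$ such that $t>4D$. The function
$$\operatorname{Re}Q^2\,\zeta^2-d+ts^2(v'-v^2/P)$$
is larger than $c(1+\zeta^2)$ outside a compact subset of $\mathbb R\setminus\{0\}$. The restriction of $\hat\Phi$ to this subset is a compact map from $\mathcal V$ to $L^2$, and $\mathcal G$ is compact. This proves the first claim.

For real $Q$, (11) with $v=\zeta/2$ shows that the integral in (10) is at least
$$\int\Big(\frac{s^2}4-d+\Big(Q^2-\frac{s^2}{4Q}\Big)\zeta^2\Big)|\hat\Phi|^2\,d\zeta.$$
So $\mathcal H(Q)$ is positive definite when $Q^3\ge s^2/4$ and $\alpha Q^3+d>0$.

In both cases, the analytic Fredholm theorem on the connected set $\mathcal S\setminus\Sigma$ gives the last claim. □

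### 3.3 Positive characteristic values

In this subsection, $D>0$ and $Q$ is real. Under the assumptions of Proposition 3.1, the Morse index of $\mathcal H(Q)$, that is the maximal dimension of a subspace on which (10) is negative, is finite. Where $\mathcal H(Q)$ is invertible, this index is locally constant with respect to $Q$, and with respect to $\ell>0$.

**Proposition 3.2.**
*i) If $0<D<1/4$ and $\ell=0$, there is a characteristic value $Q_*>0$, and $Q_*^3<s^2/4$.*

*ii) If $D>0$, there is a characteristic value $Q_*>0$ for every sufficiently small $\ell>0$.*

*iii) If $D>1/4$, every $Q>0$ is a characteristic value for a sequence of $\ell>0$ tending to zero.*

**Proof:** Take $\ell=0$ and $\Phi(X)=X\exp(-X^2/2x_Q^2)$, with $x_Q^2:=\sqrt Q/|s|$. Then $(Q^2\Lambda+Qs^2X^2)\Phi=\mu\Phi$, where $\mu=3|s|Q^{3/2}$. Using $\frac{Qy}{Q+y}=Q-\frac{Q^2}{Q+y}$, we obtain
$$\frac{\langle\mathcal H(Q)\Phi,\Phi\rangle}{\|\Phi\|^2}=\Big[\mu-d+\frac{d^2+Q^3\kappa^2}{\alpha Q^3+\mu+d}\Big]-Q^2s^2\frac{((Q+\Lambda)^{-1}X\Phi,X\Phi)}{\|\Phi\|^2}.$$
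Since $\mu-d+d^2/(\mu+d)=\mu^2/(\mu+d)$, the bracket is at most $Q^3(9s^2+\kappa^2)/d$.

The kernel of $(Q+\Lambda)^{-1}$ is $e^{-\sqrt Q|X-X'|}/(2\sqrt Q)$, and $\sqrt Q\,x_Q\to0$ as $Q\to0$. Besides, $\int X\Phi\,dX=\sqrt{2\pi}\,x_Q^3$ and $\|\Phi\|^2=\sqrt\pi\,x_Q^3/2$. Hence the last term is equivalent to $-2\sqrt\pi\,|s|^{1/2}Q^{9/4}$ as $Q\to0$.

The form is therefore negative on $\Phi$ for some small $Q>0$. By continuity, this persists for small $\ell>0$. On the other hand, the Morse index vanishes for large $Q$, and in case *i)* the form is positive definite for $Q^3\ge s^2/4$. This proves *i)* and *ii)*.

Assume $D>1/4$ and fix $Q>0$. Since Hardy's constant is sharp, there is $v\in\mathscr C_0^\infty(0,\infty)$ such that $s^2\int\zeta^2|v'|^2<d\int|v|^2$. This inequality is invariant under dilations. Given an integer $M$, let $\hat\Phi$ run through the span of $M$ dilates of $v$ with disjoint supports in $(0,t)$. For $\ell=0$, the integral in (10) is at most $(Q^2t^2-c)\|\Phi\|^2$. As $\mathcal G$ is compact, $(\mathcal G\Phi,\Phi)=o(1)\|\Phi\|^2$ as $t\to0$. Thus, for small $t$, the form is negative definite on this span, and it remains so for small $\ell>0$. The Morse index therefore tends to infinity as $\ell\to0$. It cannot be constant on any interval $(0,\ell_1)$, and *iii)* follows. □

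## 4 Uniform estimate of the resolvent

### 4.1 Energy estimate

For a solution of (6), we set
$$E^2:=\delta^2\|\phi\|_1^2+\|\psi\|_1^2+\delta^2\|j\|^2,\qquad\rho:=(F^2+A^2\delta^2)^{1/2},$$
where $A\geq1$ is a constant fixed in the next proof.

**Lemma 4.1.** *For $\delta$ small, every solution of (6) satisfies*
$$E+\|\beta\|+\|\Theta\|+\|\psi/\rho\|+\delta^2\big(\|\beta'/\rho\|+N\|K\beta/\rho\|\big)\le C(\|\phi\|+\|f\|).\tag{12}$$

**Proof:** By (6d), $\Theta=\vartheta nG(\beta+a\phi)+\Theta_1$, with $\|\Theta_1\|\le C(\delta E+\delta^2\|\beta\|)$. Hence (6c) becomes
$$(\delta^2Q^2\alpha+\delta^4Q\mathcal L+F^2)\beta+aF\psi=-\delta^2Q^2\big((\alpha a+\kappa+\tau F)\phi+\mathcal R\big),\tag{13}$$
where $\mathcal R:=G\Theta_1-\varepsilon\tau j$ satisfies $\|\mathcal R\|\le C(\delta E+\delta^2\|\beta\|)$.

We test (13) with $\beta/\rho^2$. Set $w:=\beta/\rho$ and $l:=\rho'/\rho$, so that $|l|\le C/(A\delta)$. The operator $\mathcal L$ contributes
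$$\delta^4Q\big[(w'+lw,w'-lw)+N^2\|Kw\|^2\big],$$
whose real part is at least $c\delta^4\|w\|_1^2-CA^{-2}\delta^2\|w\|^2$. We fix $A$ so large that the negative term is absorbed by the contribution of $\delta^2Q^2\alpha$. This gives
$$\|Fw\|^2+\delta^2\|w\|^2+\delta^4\|w\|_1^2\le C\|\psi/\rho\|\|Fw\|+C(\|\phi\|+\|\mathcal R\|)\,\delta\|w\|.$$
By (6a), we have $\|\psi/\rho\|\le\|\phi\|+CE$ and $\|\psi\|\le C(\|\phi\|+\delta E)$. Moreover, $\|\beta\|\le\|Fw\|+A\delta\|w\|$ and $\beta'/\rho=w'+lw$. We deduce that, for small $\delta$, the left hand side of (12) is at most $C(\|\phi\|+E)$.

Next, we test (6b) with $\phi$. From (6a), $(Fj,\phi)=\|\psi\|_1^2-(\tau\beta,\psi)+\overline\varepsilon\|j\|^2$. Therefore
$$\omega^2\|\phi\|_1^2+\|\psi\|_1^2+\overline\varepsilon\|j\|^2=(\kappa\beta-\nu\psi+f,\phi)+(\tau\beta,\psi)+\omega^2(r\Theta,\phi').\tag{14}$$
Taking real parts and using the previous bounds, we find
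$$E^2\le C(\|\phi\|+E+\|f\|)\|\phi\|+C\delta E(\|\phi\|+E).$$
For small $\delta$, this yields $E\le C(\|\phi\|+\|f\|)$. □

### 4.2 Convergence in the layer

From now on, we consider a sequence of pairs $(\eta,N)$ such that $\eta\to0$ and $\sigma\to\sigma_0\in[0,\infty)$. Its index is omitted. Given solutions of (6) and $r_0\in Z$, we define the functions of $X=(r-r_0)/\delta$
$$\Phi_\delta:=\delta^{1/2}\phi,\quad\Psi_\delta:=\delta^{-1/2}\psi,\quad\mathcal J_\delta:=\delta^{3/2}j,\quad\Upsilon_\delta:=\delta^{1/2}\beta,\quad\mathsf f_\delta:=\delta^{1/2}f.$$

**Lemma 4.2.** *Assume that $\|\phi\|+\|f\|$ is bounded, that $Q\to Q_0\in\mathcal S$, and that $\mathsf f_\delta\to\mathsf f$ in $L^2_{\rm loc}$. Along a subsequence, $\Phi_\delta$ and $\Psi_\delta$ converge locally uniformly to the components $\Phi$ and $\Psi$ of a finite energy solution of (9) with parameter $Q_0$.*

**Proof:** By (12), the functions $\Phi_\delta$, $\Phi_\delta'$, $\Psi_\delta'$, $\sigma\Psi_\delta$, $\mathcal J_\delta$ and $\Upsilon_\delta$ are bounded in $L^2(|X|<c/\delta)$. The relation $\Psi_\delta+Q^{-1}\mathcal J_\delta=(F/\delta)\Phi_\delta$ then bounds $\Psi_\delta$ in $H^1_{\rm loc}$. So we can extract weak limits with finite energy, and the convergence of $\Phi_\delta$ and $\Psi_\delta$ is locally uniform.

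On compact sets of $X$, the function $F/\delta$ tends to $sX$, and the coefficients of $\delta^2\mathcal L$ tend to those of $\Lambda$. We multiply the two equations of (6a) by $\delta^{3/2}$ and $\delta^{-1/2}$, (6b) by $\delta^{1/2}$, and (13) by $Q\delta^{-3/2}$. The terms containing $\tau$, $\nu$, $\Theta$ or $\mathcal R$ tend to zero in the sense of distributions. The other terms give (9). □

### 4.3 Estimate of the resolvent

To exclude concentration away from the layers, we need the following condition on the sequence.

**Assumption 1.** *Either $\sigma_0>0$; or $\sigma_0=0$, $D<1/4$ on $Z$, and no $N$ of the sequence is exceptional.*

Let $\mathcal X$ be the union, over $r_0\in Z$, of the sets $\Sigma$ and of the characteristic values. Under Assumption 1, $\mathcal X$ is at most countable by Proposition 3.1.

**Proposition 4.1.** *Under Assumption 1, there is no sequence of solutions of (6) such that $\|\phi\|=1$, $\|f\|\to0$ and $Q\to Q_0\in\mathcal S\setminus\mathcal X$. Consequently, on each compact subset of $\mathcal S\setminus\mathcal X$, we have $\|\phi\|\le C\|f\|$ for all solutions and all but finitely many terms of the sequence.*

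**Proof:** Assume that such a sequence exists. We pass freely to subsequences. All the quantities in (12) are bounded. By Lemmas 4.2 and 3.2, $\Phi_\delta$ and $\Psi_\delta$ tend to zero locally uniformly at each resonant radius.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $R\ge1$, set $\chi_R:=\chi(F/(R\delta))$. Below, $o(1)$ refers to a fixed $R$, and $C$ does not depend on $R$. We have just shown that
$$\|(1-\chi_R)\phi\|=o(1),\qquad\psi(r_0)=o(\delta^{1/2})\ \text{ for all }r_0\in Z.\tag{15}$$
Moreover, (6a) gives
$$\|\chi_R(\phi-\psi/F)\|\le C/R.\tag{16}$$

If $\sigma_0>0$, then $\|\psi\|\le C/N\le C\delta$, so that $\|\chi_R\psi/F\|\le C/R$. With (15) and (16), this yields $1=\|\phi\|\le C/R+o(1)$, which is absurd for large $R$. In the rest of the proof, $\sigma_0=0$.

*Step 1: $\|\psi\|\to0$.* This is clear if $N\to\infty$. Otherwise, we may take $N$ constant. Then $\psi$ converges weakly in $V_0$ and strongly in $H$, while $\phi$ and $\beta$ converge weakly in $H$. By (6a), (13) and (6b), the limits satisfy, in the sense of distributions,
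$$\psi=F\phi,\qquad F^2\beta=-aF\psi,\qquad F(\mathcal L\psi-\tau\beta)=\kappa\beta-\nu\psi.$$
By (15), the limit of $\psi$ vanishes on $Z$. It thus solves (7), and it is zero because $N$ is not exceptional.

*Step 2: the driving term.* We test (13) with $v:=\kappa\chi_R\psi/F^3\in V$. On the support of $\chi_R$, we have $|F|\ge R\delta$, $\rho\le C|F|$ and $|\chi_R'|\le C/|F|$. Hence
$$\delta^2\big(\|v\|+\|\rho v'\|+N\|K\rho v\|\big)\le CR^{-2}\big(\|\psi\|_1+\|\psi/\rho\|\big)\le CR^{-2}.$$
In view of (12), all the terms of (13) carrying a power of $\delta$ contribute $O(R^{-2})$. There remains
$$(\kappa\beta,\chi_R\psi/F)=-\int_0^1a\kappa\,\chi_R|\psi/F|^2g\,dr+O(R^{-2}).$$
We now use (15), (16), Step 1, and the first inequality of (8) with $t=R\delta$, for which $T=o(1)$. This gives
$$\operatorname{Re}(\kappa\beta,\phi)\le c_0\|\psi'\|^2+C/R+o(1).\tag{17}$$

*Step 3: conclusion.* By Step 1, the other terms on the right hand side of (14) tend to zero. So (17) implies $(1-c_0)\|\psi\|_1^2\le C/R+o(1)$ for every $R$, that is, $\|\psi\|_1\to0$. The second inequality of (8) then gives $\|\chi_R\psi/F\|=o(1)$. By (15) and (16), we find again $1\le C/R+o(1)$, a contradiction. □

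## 5 Asymptotics of the unstable eigenvalues

### 5.1 From the layer to the column

**Theorem 5.1.** *Consider a sequence such that $\eta\to0$ and $\sigma\to\sigma_0$, which satisfies Assumption 1.*

*i) Let $Q_*>0$ be a characteristic value at a radius $r_0\in Z$ with $D(r_0)>0$. Then (1) has eigenvalues $\lambda$ in mode $N$ such that $\lambda/\sigma\to Q_*$.*

*ii) If eigenvalues $\lambda$ in mode $N$ satisfy $\lambda/\sigma\to Q_0\in\mathcal S$, then $Q_0\in\mathcal X$.*

**Proof:** By (12), a non-zero solution with $f=0$ has $\phi\neq0$. So *ii)* follows from Propositions 2.1 and 4.1.

We turn to *i)*. Since $\mathcal X$ is countable, there are arbitrarily small closed discs in $\mathcal S$, centred at $Q_*$, whose boundary avoids $\mathcal X$. It suffices to show that each of them eventually contains a point $Q$ such that $\sigma Q$ is an eigenvalue in mode $N$. Suppose that this fails for one disc, along a subsequence.

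Let $\Phi_*\ne0$ belong to the kernel of $\mathcal H(Q_*)$. At $Q=Q_*$, the operator $1-d\,\mathcal G=\mathcal M\mathcal G$ is self-adjoint and positive in $L^2(\mathbb R)$. We can therefore choose $\mathsf f\in\mathscr C_0^\infty(\mathbb R)$ such that
$$\big((1-d\,\mathcal G)\mathsf f,\Phi_*\big)\ne0.\tag{18}$$
Take $f(r):=\delta^{-1/2}\mathsf f((r-r_0)/\delta)$, which is bounded in $H$. By Proposition 2.1, System (6) has a solution which is holomorphic in $Q$ near the disc. By Proposition 4.1, $\|\phi\|\le C$ on the boundary of the disc. The maximum principle gives the same bound at $Q_*$.

Lemmas 4.2 and 3.2 now provide $\Phi\in\mathcal V$ such that $\mathcal H(Q_*)\Phi=(1-d\,\mathcal G)\mathsf f$. Since $\mathcal H(Q_*)$ is self-adjoint and annihilates $\Phi_*$, this contradicts (18). □

### 5.2 Conclusion

We can now establish the law of Coppi, Greene and Johnson, uniformly with respect to the wave number.

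**Theorem 5.2.** *Let $(m,k)$ be a regular helicity such that $D<1/4$ on $Z$, and assume that $D(r_0)>0$ for some $r_0\in Z$. There is a number $Q_*$, with $0<Q_*<(F'(r_0)^2/4)^{1/3}$, such that (1) has an eigenvalue in mode $N$ of the form*
$$\lambda=(N^2\eta)^{1/3}\,(Q_*+o(1))\qquad\text{as }N^2\eta\to0,\tag{19}$$
*provided that $N$ avoids the finitely many exceptional values. In this regime, the limits in $\mathcal S$ of the ratios $\lambda/(N^2\eta)^{1/3}$, over all eigenvalues in mode $N$, form an at most countable set.*

**Proof:** Combine Lemma 3.1, Proposition 3.2 *i)* and Theorem 5.1 with $\sigma_0=0$. □

Taking $\sigma_0>0$ removes all the global assumptions and gives our main result.

**Theorem 5.3.** *Assume that $p'(r_*)<0$, $B_\theta(r_*)\ne0$ and $q'(r_*)\ne0$ at some radius $r_*\in(0,1)$. Then there is $\lambda_*>0$ such that, for all sufficiently small $\eta>0$, Problem (1) has an eigenvalue $\lambda_\eta$, with*
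$$\lim_{\eta\to0}\lambda_\eta=\lambda_*.$$

**Proof:** Lemma 2.1 provides a regular helicity and a radius $r_0\in Z$ such that $D(r_0)>0$. By Proposition 3.2 *ii)*, for some $\sigma_0>0$ there is a characteristic value $Q_*>0$ at $r_0$. Take $N:=\lfloor\sigma_0^{3/2}\eta^{-1/2}\rfloor$, so that $\sigma\to\sigma_0$. Theorem 5.1 applies to every sequence $\eta\to0$, and gives the result with $\lambda_*=\sigma_0Q_*$. □

Finally, we show that the value $1/4$ is the true threshold for the countability statement of Theorem 5.2.

**Theorem 5.4.** *Let $(m,k)$ be a regular helicity such that $D(r_0)>1/4$ for some $r_0\in Z$. For every $Q>0$, there is a sequence with $N^2\eta\to0$ along which (1) has eigenvalues in mode $N$ satisfying $\lambda/(N^2\eta)^{1/3}\to Q$.*

**Proof:** By Proposition 3.2 *iii)*, $Q$ is a characteristic value for arbitrarily small $\sigma_0>0$. We apply Theorem 5.1 to each of these $\sigma_0$ and extract a diagonal sequence. □

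**Remark 5.1.** *Our statements concern the linearized equations without viscosity. We do not claim that the eigenvalues constructed are real, nor that they are the fastest growing ones.*

## 6 An ideally stable illustration

We end by checking that the assumptions of Theorems 5.2 and 5.3 are compatible with stability at $\eta=0$. We use the following result of Newcomb [13], rewritten in our notation with $N=1$ after an integration by parts. Purely radial displacements have non-negative potential energy. For $(m,k)\ne(0,0)$, the potential energy of a displacement $\xi$ is bounded below by a positive multiple of
$$\mathcal W:=\|\psi\|_1^2+\int_0^1U|\phi|^2g\,dr,\qquad\phi=r\xi_r,\quad\psi=F\phi,\quad U:=a\kappa+(a\tau+\nu)F.\tag{20}$$
By the energy principle [1], if $\mathcal W\ge0$ for all $(m,k)$, then (1) with $\eta=0$ has no eigenvalue with positive real part.

Take $L=2\pi$ and a non-zero function $\varsigma\ge0$ in $\mathscr C_0^\infty(1/3,2/3)$. For $t\ge0$, let $B$ be the solution of the linear differential equation
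$$\operatorname{curl}B=\tfrac14B+t\,\varsigma(r)\,e_r\times B$$
which coincides, for $r\le1/3$, with the Bessel field $\mathrm J_1(r/4)e_\theta+\mathrm J_0(r/4)e_z$. This field does not vanish, and it is an equilibrium with $p'=-t\varsigma|B|^2$.

**Proposition 6.1.** *For small $t>0$, this equilibrium satisfies $\mathcal W\ge\frac14\|\psi\|_1^2$ for all $(m,k)\neq(0,0)$. It also satisfies the assumptions of Theorem 5.3, and those of Theorem 5.2 for a suitable helicity, with no exceptional $N$.*

**Proof:** For $t=0$, the pitch $q=r\mathrm J_0(r/4)/\mathrm J_1(r/4)$ has a negative derivative on $(0,1]$. So, for small $t$, both $B_\theta$ and $q'$ stay away from zero on $[1/4,3/4]$.

Where $\varsigma$ vanishes identically, we have $a=-F/4$, $I=G/4$ and $\nu=(a+\kappa)/4$. Hence $U=-(\tau/4+1/16)F^2$ there. In general, by homogeneity in $(m,k)$,
$$\big|U+(\tau/4+1/16)F^2\big|\le Ct\,(m^2+k^2)\,\mathbb 1_{[1/3,2/3]},$$
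with $C$ independent of $(m,k)$. Since $K\ge1$ and $|\tau|\le K$, we also have $|\tau|/4+1/16\le K^2/2$.

Now write $F=(B_\theta/r)(m+kq)$. On $[1/3,2/3]$, the quotient $|F|/(m^2+k^2)^{1/2}$ is bounded below by $c|r-r_0|$ if $F$ has a zero $r_0\in[1/4,3/4]$, and by $c$ otherwise. Hardy's inequality then gives
$$(m^2+k^2)\int_{1/3}^{2/3}|\phi|^2g\,dr\le C\|\psi\|_1^2,$$
uniformly in $(m,k)$. Thus $\mathcal W\ge(\frac12-Ct)\|\psi\|_1^2$, which proves the first claim and excludes exceptional values.

Finally, $D$ is positive and of size $O(t)$ where $\varsigma>0$, and it vanishes at all the other resonant radii. We conclude with Lemma 2.1. □

For this column, no mode grows when $\eta=0$. By Theorem 5.3, for every small $\eta>0$, some mode grows at a rate larger than $\lambda_*/2$. Magnetic shear therefore provides a stability which is lost, with a growth rate of order one, at arbitrarily small resistivity.
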